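\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\co}[1]{\mathsf{#1}}
\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\ta}[1]{\langle #1\rangle}
\newcommand{\enc}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\AAA}{\mathcal A}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Prem}{\mathrm{Prem}}
\newcommand{\Xs}{\mathit{Xs}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1:}\enskip}

\title{Encoding Polymorphic Types with Fewer Protectors:\\ An Exact Criterion}
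\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Translations from polymorphic to untyped first-order logic achieve soundness by protecting variables with guards or tags. The featherweight encodings of Blanchette, B\"ohme, Popescu, and Smallbone protect every variable that is a side of a positive equation, unless its type is known to be infinite. We characterise all placements of guards that remain sound when clauses without positive equations are added to the problem. This yields an equational test that subsumes the featherweight criterion, and we prove that no analysis of the equations and infinite types alone can accept more. We then give sound and complete encodings of linear size that generalise the featherweight ones and leave datatype axioms and pattern-matching equations unprotected, except for the exhaustion axioms of enumeration types. These remaining guards are unavoidable. The encodings extend to integer arithmetic. For arbitrary problems, no algorithm can even approximate the least number of guards.
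\end{abstract}

\section{Introduction}
\label{sec:intro}

A polymorphic problem can be passed to an untyped theorem prover by turning its type arguments into ordinary terms. This translation is complete but unsound: all types now share one universe, so an axiom that bounds the size of one type bounds them all. Soundness is restored by \emph{protectors}, either predicates (guards) or functions (tags), that confine variables to their types. Since protectors slow down the prover, one wants as few as possible.

Claessen, Lilliestr\"om, and Smallbone \cite{CLS} observed that a size bound requires a \emph{naked} variable, one that forms a whole side of a positive equation. Blanchette, B\"ohme, Popescu, and Smallbone \cite{BBPS} built on this to obtain the \emph{featherweight} encodings $\co{g??}$ and $\co{t??}$ of polymorphic logic. Their main theorem states that it suffices to protect the naked variables whose types are not known to be infinite. It leaves open which of these protectors are needed.

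\begin{exa}[Algebraic Lists]
\label{ex:lists}
Consider the following clauses, where $X:\alpha$ and $\Xs:\mathit{list}(\alpha)$:
\begin{align*}
&\co{nil}\noteq\co{cons}(X,\Xs) && \co{hd}(\co{cons}(X,\Xs))\eq X\\
&\Xs\eq\co{nil}\lor \Xs\eq\co{cons}(\co{hd}(\Xs),\co{tl}(\Xs)) && \co{tl}(\co{cons}(X,\Xs))\eq \Xs
\end{align*}
The featherweight encodings protect $X$ in the $\co{hd}$ equation. We will see that no protector is needed, even in the presence of recursive definitions and of an arbitrary ground conjecture. Now add the clause $\co{cons}(Y,\co{nil})\eq\co c$, where $Y$ has a ground type $b$. This clause has no naked variable, and the problem is still satisfiable. But without protectors, a prover derives $Y\eq\co{hd}(\co c)$ for all $Y$ and refutes the first axiom. One guard is now necessary, and it can be put on either $X$ or $Y$.
\end{exa}

The need for a guard therefore depends on how the equations interact. In this article, we determine this dependence exactly and exploit it to obtain lighter encodings.

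We call a placement of guards \emph{stable} if it is sound and remains so when clauses without positive equations are added, unguarded, to the problem. The featherweight placement has this property. We first characterise the stable placements of an arbitrary problem (Section~\ref{sec:stable}, Theorem~\ref{thm:stable}). From the characterisation we derive a test that inspects only a Horn theory extracted from the problem, its \emph{skeleton}: a placement is stable if the skeleton entails $X\eq Y$ only at types known to be infinite. The test is optimal, because whenever it fails, some problem with the same equations, guards, and infinite types is encoded unsoundly (Section~\ref{sec:skeleton}, Theorems \ref{thm:test} and~\ref{thm:optimal}). Ideally, an algorithm would find the fewest guards for every problem. We show that this is impossible, even approximately (Theorem~\ref{thm:undec}).

For functional programs, however, the optimum can be attained. Our \emph{flyweight} encodings leave datatype axioms and defining equations unprotected, with no termination or acyclicity assumption, apart from axioms of the form $X\eq\co a_1\lor\dots\lor X\eq\co a_n$ (Section~\ref{sec:programs}, Theorem~\ref{thm:fly} and Corollary~\ref{cor:least}). They apply to all problems, and when no program is singled out, they protect the same variables as the featherweight encodings. They also accommodate interpreted integers, which settles for integer arithmetic an extension proposed in \cite[\S10]{BBPS}. Figure~\ref{fig:overview} lists the main placements. Earlier work is discussed in Section~\ref{sec:related}.

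\begin{figure}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
Placement & Guarded variables & Applies to\\
\midrule
Featherweight \cite{BBPS} & naked, type not known to be infinite & all problems\\
Regular (\S\ref{ssec:test}) & on only one side of a positive equation & all problems\\
Empty (\S\ref{ssec:test}) & none & confluent positive equations\\
Flyweight (\S\ref{ssec:fly}) & exposed in a nonexempt equation & all problems
\end{tabular}
\caption{The main guard placements}
\label{fig:overview}
\end{figure}

\section{Background: Logics and Encodings}
\label{sec:background}

\subsection{Polymorphic First-Order Logic}

We use the rank-1 polymorphic logic of \cite[\S2.1]{BBPS}. A signature $\Sigma$ consists of countably many type constructors, function symbols $f:\forall\bar\alpha.\;\bar\sigma\to\sigma$, and predicate symbols $p:\forall\bar\alpha.\;\bar\sigma\to o$. Applications are written $s\ta{\bar\tau}(\bar t\,)$, and the type arguments $\bar\tau$ are often left implicit.

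A \emph{problem} is a set of clauses, whose type and term variables are read universally. Other formulae are first skolemised and clausified, which preserves satisfiability. A literal $t\eq u$ is a \emph{positive equation}. All other literals, namely disequations and predicate literals, are \emph{passive}.

A structure $\MM$ provides a nonempty domain $M_\tau$ for each ground type $\tau$ and interprets $s\ta{\bar\tau}$ for all ground $\bar\tau$. We regard each element as carrying its type. A \emph{valuation} assigns ground types to type variables and elements of the corresponding domains to term variables. By the correctness of complete monomorphisation \cite[\S6.1]{BBPS}, this semantics gives the usual notion of satisfiability. Since clauses are universal, substructures of models are models. In particular, every satisfiable problem has a countable model.

\begin{conv}
\label{con:sig}
Every signature has infinitely many ground types and contains a constant $\co{any}:\forall\alpha.\;\alpha$. This can be arranged by adding unused symbols, without affecting satisfiability. The letter $I$ denotes a set of types consisting of all instances of some given types, its \emph{generators}. We call $I$ a set of \emph{infinite types} for $\Phi$ if every ground type in $I$ is infinite in every model of $\Phi$.
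\end{conv}

\subsection{Type Arguments}

The \emph{type arguments} encoding $\enc{\Phi}{\co a}$ turns type constructors into function symbols, type variables into term variables, and each application $s\ta{\bar\sigma}(\bar t\,)$ into $s(\bar\sigma,\bar t\,)$. The next lemma is essentially from \cite[\S3.2, \S6.2]{BBPS}. We include the proof because we reuse its constructions.

\begin{lem}[Erasure]
\label{lem:erasure}
Let $\Phi$ be a problem.
\begin{enumerate}
\item[(1)] If $\Phi$ has a model whose domains are all infinite, then $\enc{\Phi}{\co a}$ is satisfiable.
\item[(2)] If $\enc{\Phi}{\co a}$ has a model with universe $U$, then $\Phi$ has a model in which every domain is a copy of $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Pass to a substructure whose domains are countably infinite, and identify each domain with the set $U$ of ground types. Let the type constructors act on $U$ syntactically, and interpret $s(\bar\tau,\bar u)$ as $s\ta{\bar\tau}(\bar u)$. Untyped valuations are then the same as typed ones, and corresponding literals have the same truth value.

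(2): Interpret $s\ta{\bar\tau}(\bar u)$ as $s(\bar v,\bar u)$, where $\bar v$ are the values in $U$ of the ground terms $\bar\tau$. Every typed valuation induces an untyped one that gives corresponding literals the same truth value.
\end{proof}

\subsection{Guard Placements}

Let $\co g:\forall\alpha.\;\alpha\to o$ be a fresh predicate symbol.

\begin{defi}[Placement]
A \emph{placement} $G$ for $\Phi$ specifies a set of \emph{guarded} term variables in each clause, a set $\Prem(f)$ of argument positions for each function symbol $f$, and a set of \emph{open} types. The problem $\Phi^G$ is obtained by adding to each clause the literals $\lnot\,\co g(X)$ for its guarded variables $X$, and by adding the \emph{typing axioms}
\begin{align*}
&\textstyle\bigl(\bigwedge_{j\in\Prem(f)}\co g(X_j)\bigr)\to\co g(f\ta{\bar\alpha}(\bar X)) &&\text{for each function symbol } f\\
&\co g\ta{\sigma}(X) &&\text{for each open type }\sigma
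\end{align*}
The encoding of $\Phi$ is $\enc{\Phi}{G}=\enc{\Phi^G}{\co a}$. The placement is \emph{sound} if satisfiability of $\Phi$ implies that of $\enc{\Phi}{G}$, \emph{complete} if the converse holds, and \emph{correct} if it is both.
\end{defi}

\begin{lem}[Completeness]
\label{lem:complete}
Every placement is complete.
\end{lem}
\begin{proof}
If $\enc{\Phi}{G}$ is satisfiable, $\Phi^G$ has a model by Lemma~\ref{lem:erasure}(2). By the typing axioms, the elements satisfying $\co g$ are closed under all functions, including $\co{any}$. They form a substructure in which all guards are true, and hence a model of $\Phi$.
\end{proof}

If $G$ guards no variable and is sound, then $\enc{\Phi}{\co a}\subseteq\enc{\Phi}{G}$ is already equisatisfiable with $\Phi$, so the typing axioms can be left out.

\begin{exa}[Featherweight Placement]
Given a set $I$ of infinite types, the \emph{featherweight} placement guards the naked variables whose type is not in $I$. It takes $\Prem(f)=\emptyset$ for all $f$, and its open types are the generators of $I$. It guards exactly the same variables as $\co{g??}$ \cite[\S6.6]{BBPS}.
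\end{exa}

\begin{rem}
The typing axioms of $\co{g??}$ differ slightly from ours. They omit some function symbols and instead include one axiom for each member of a set $U_\Phi$ of types \cite[\S6.4]{BBPS}. That set is meant to be finite for finite problems, but it need not be. Suppose that $I=\emptyset$, that the only naked variable has type $\mathit{pair}(\alpha,\alpha)$, and that some term has type $\beta$. Then every ground type $\mathit{pair}(\mathit{list}^n(b),\mathit{list}^{2n}(b))$ with $n\ge1$ must be an instance of a member of $U_\Phi$, and no member may share an instance with $\mathit{pair}(\alpha,\alpha)$. A generalisation of this ground type with fewer than $n$ symbols is a variable or has the form $\mathit{pair}(\mathit{list}^i(\gamma),\mathit{list}^j(\delta))$ with $\gamma\ne\delta$, and so it does share such an instance. Hence $U_\Phi$ is infinite. Keeping one axiom per function symbol avoids the difficulty.
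\end{rem}

\section{Stable Placements}
\label{sec:stable}

Soundness for a single problem can be accidental: for an unsatisfiable problem, every placement is sound. We ask that it survive the addition of facts that would not themselves receive any guards.

\begin{defi}[Stability]
A placement $G$ for $\Phi$ is \emph{stable} if it is sound for $\Phi\cup\Psi$ whenever $\Psi$ is a problem without positive equations. Here $\Psi$ may use new function and predicate symbols. No variable of $\Psi$ is guarded, and $\Prem(f)=\emptyset$ for the new symbols $f$.
\end{defi}

By taking $\Psi=\emptyset$ and applying Lemma~\ref{lem:complete}, we see that stable placements are correct.

\subsection{Inflations and Rigid Elements}

\begin{defi}[Inflation]
Let $\MM$ be a $\Sigma$-structure. A structure $\NN$ for $\Sigma$ and $\co g$ is an \emph{inflation} of $\MM$ if all its domains are infinite and there are maps $r:N_\tau\to M_\tau$ such that
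\begin{enumerate}
\item[(a)] $r(f^\NN(\bar x))=f^\MM(r(\bar x))$ for each ground instance $f$ of a function symbol;
\item[(b)] $p^\NN(\bar x)$ iff $p^\MM(r(\bar x))$ for each ground instance $p$ of a predicate symbol of $\Sigma$;
\item[(c)] every element of $\MM$ has a preimage that satisfies $\co g$.
\end{enumerate}
\end{defi}

\begin{lem}[Transfer]
\label{lem:transfer}
Assume {\rm(a)} and {\rm(b)}, and let $\nu$ be a valuation in $\NN$. An equation that holds in $\NN$ under $\nu$ holds in $\MM$ under $r\circ\nu$. A passive $\Sigma$-literal that holds in $\MM$ under $r\circ\nu$ holds in $\NN$ under $\nu$.
\end{lem}
\begin{proof}
By (a), $r$ commutes with the evaluation of terms. This gives the claim for equations and, by contraposition, for disequations. Predicate literals are covered by (b).
\end{proof}

To see whether an inflation exists, we adjoin clones of the elements and ask whether the equations force a clone to equal its original.

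\begin{defi}[Rigid Element]
Let $\MM$ be a countable model of $\Phi$. For each element $m$, add constants $m^0,m^1,m^2,\dots$, all denoting $m$ in $\MM$. A ground instance of a clause of $\Phi$ over the enlarged signature is \emph{critical} if all its passive literals are false in $\MM$. Let $H(\MM)$ consist of the following ground Horn clauses:
\begin{itemize}
\item the facts $\co g(m^0)$ and the ground instances of the typing axioms;
\item for each critical instance $C$ and each positive equation $e$ of $C$ that is true in $\MM$, the clause $\Gamma\to e$, where $\Gamma$ consists of the atoms $\co g(t)$ for the terms $t$ substituted for guarded variables and of the equations that occur negated in $C$.
\end{itemize}
The element $m$ is \emph{rigid} if $H(\MM)$ entails $m^1\eq m^0$.
\end{defi}

A problem is \emph{exclusive} if in its models no valuation satisfies two positive equations of the same clause. This allows clauses with at most one positive equation, as well as exhaustion axioms for distinct constructors. Any problem can be made exclusive by naming surplus equations with fresh predicates.

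\subsection{The Characterisation}

\begin{thm}[Characterisation of Stability]
\label{thm:stable}
For a placement $G$ for $\Phi$, consider the following conditions:
\begin{enumerate}
\item[(1)] $G$ is stable;
\item[(2)] every countable model of $\Phi$ has an inflation that satisfies $\Phi^G$;
\item[(3)] in every countable model of $\Phi$, every finite domain contains a nonrigid element.
\end{enumerate}
Conditions {\rm(1)} and {\rm(2)} are equivalent, and they follow from {\rm(3)}. If $\Phi$ is exclusive, all three are equivalent.
\end{thm}

\begin{proof}
\step{(2) implies (1)}
Let $\MM$ be a countable model of $\Phi\cup\Psi$, and let $\NN$ be an inflation of its $\Sigma$-reduct that satisfies $\Phi^G$. Interpret the new predicates in $\NN$ by (b). For a new function symbol $f$, let $f^\NN(\bar x)$ be a preimage of $f^\MM(r(\bar x))$ that satisfies $\co g$. The new typing axioms hold, and $\Psi$ holds by Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:erasure}(1), $\enc{\Phi\cup\Psi}{G}$ is satisfiable.

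\step{(1) implies (2)}
Let $\MM$ be a countable model of $\Phi$. For each $m\in M_\tau$, introduce a constant $\co c_m:\tau$ and a predicate $\co q_m:\tau\to o$. Also introduce $\co{same}:\forall\alpha,\beta.\;o$. Let $\Psi$ consist of
\begin{align*}
&\co q_m(\co c_m)\quad\text{and}\quad\lnot\,\co q_m(X)\lor\lnot\,\co q_{m'}(X) &&\text{for all $m$, and all $m'\ne m$ of the same type}\\
&\textstyle\bigwedge_j\co q_{m_j}(X_j)\to\co q_{m}(f(\bar X)) &&\text{if } f^\MM(\bar m)=m\\
&\textstyle\bigwedge_j\co q_{m_j}(X_j)\to p(\bar X) &&\text{if $p^\MM(\bar m)$ holds}\\
&\textstyle\bigwedge_j\co q_{m_j}(X_j)\to\lnot\,p(\bar X) &&\text{if $p^\MM(\bar m)$ fails}\\
&\textstyle\bigvee_{m\in M_\tau}\co q_m(X) &&\text{if $M_\tau$ is finite}\\
&\co{same}\ta{\alpha,\alpha}\quad\text{and}\quad\lnot\,\co{same}\ta{\tau,\tau'} &&\text{for all ground }\tau\ne\tau'
\end{align*}
where $f$ and $p$ range over the ground instances of the symbols of $\Sigma$. There are no positive equations in $\Psi$, and $\MM$ expands to a model of $\Phi\cup\Psi$ in which $\co c_m$ denotes $m$ and $\co q_m$ denotes $\{m\}$. By stability, $\enc{\Phi\cup\Psi}{G}$ has a model. Its universe is infinite, because the $\co{same}$ clauses force distinct ground types to have distinct values. By Lemma~\ref{lem:erasure}(2), $(\Phi\cup\Psi)^G$ has a model $\NN'$ whose domains are all infinite.

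The elements of $\NN'$ that satisfy some $\co q_m$ are closed under the functions of $\Sigma$, so they form a model $\NN$ of $\Phi^G$. Let $r(x)$ be the unique $m$ such that $\co q_m(x)$ holds. Conditions (a) and (b) are asserted by $\Psi$, and (c) is witnessed by the constants $\co c_m$. If $M_\tau$ is infinite, so is $N_\tau$, because $r$ is onto. If $M_\tau$ is finite, then $N_\tau=N'_\tau$, which is infinite as well.

\step{(3) implies (2)}
Let $\NN$ be the initial model of $H(\MM)$. Its elements are the ground terms modulo the entailed equations, and $\co g$ holds where it is entailed. With $\co g$ true everywhere, $\MM$ satisfies $H(\MM)$, since it satisfies the conclusion of every clause. Evaluation in $\MM$ therefore induces maps $r:N_\tau\to M_\tau$ with properties (a) and (c). Define the predicates of $\Sigma$ by (b).

The typing axioms hold in $\NN$. Consider a ground instance $C$ of a clause of $\Phi$ whose guards hold in $\NN$. If $C$ is not critical, it holds in $\NN$ by Lemma~\ref{lem:transfer}. Otherwise, some positive equation $e$ of $C$ is true in $\MM$, and the clause $\Gamma\to e$ of $H(\MM)$ makes either $e$ or a disequation of $C$ true in $\NN$. Thus $\NN$ satisfies $\Phi^G$.

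If $M_\tau$ is infinite, so is $N_\tau$. Otherwise, let $m\in M_\tau$ be nonrigid, and suppose that $H(\MM)$ entails $m^i\eq m^j$ with $i>j$. Replace $m^i$ by $m^1$ and every other $m^k$ by $m^0$. This replacement preserves values in $\MM$ and fixes all constants with superscript $0$, so it maps $H(\MM)$ into itself. Hence $H(\MM)$ entails $m^1\eq m^0$, a contradiction. The constants $m^i$ thus denote infinitely many elements of $N_\tau$.

\step{(2) implies (3) for exclusive problems}
Let $\NN$ be an inflation of $\MM$ that satisfies $\Phi^G$, and let $M_\tau$ be finite. Some $m\in M_\tau$ has infinitely many preimages. Interpret each constant $n^i$ in $\NN$ by a preimage of $n$, in such a way that every $n^0$ satisfies $\co g$ and $m^1$ differs from $m^0$. It suffices to show that $H(\MM)$ holds in $\NN$, for then $m$ is not rigid.

The facts and typing axioms are clear. Let $\Gamma\to e$ arise from the critical instance $C$, and assume $\Gamma$ holds in $\NN$. Then $C$ holds in $\NN$, and its disequations are false there. So are its predicate literals, by (b). Hence some positive equation $e'$ of $C$ holds in $\NN$. By Lemma~\ref{lem:transfer} it holds in $\MM$, and by exclusivity $e'$ is $e$.
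\end{proof}

Exclusivity is needed for the last implication. The unguarded clause $\co f(X,Y)\eq X\lor\co f(X,Y)\eq Y$ satisfies (2), but it makes the element of a singleton domain rigid.

\section{Equation-Based Monotonicity Inference}
\label{sec:skeleton}

The featherweight criterion looks only at the positive equations and at the set $I$. We now identify the strongest criterion that uses this information, even if it may also look at the disequations that accompany each equation.

\subsection{The Skeleton Test}
\label{ssec:test}

\begin{defi}[Skeleton]
The \emph{skeleton} $\Sk(\Phi,G)$ consists of the typing axioms and, for each clause $C\in\Phi$ and each positive equation $e$ of $C$, the Horn clause $\Gamma_C\to e$. Here $\Gamma_C$ consists of the atoms $\co g(X)$ for the guarded variables of $C$ and of the equations that occur negated in $C$. A ground type $\tau$ \emph{collapses} if the skeleton entails $\forall X,Y:\tau.\;X\eq Y$.
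\end{defi}

\begin{thm}[Soundness of the Skeleton Test]
\label{thm:test}
Let $I$ be a set of infinite types for $\Phi$. If every collapsing type belongs to $I$, then $G$ is stable, and hence correct.
\end{thm}
\begin{proof}
Let $\MM$ be a countable model of $\Phi$ with $M_\tau$ finite, and let $m\in M_\tau$. Since $\tau\notin I$, the skeleton has a model $\AAA$ in which $A_\tau$ has at least two elements. Interpret $m^1$ in $\AAA$ by an element other than $\co{any}$, and all remaining new constants by $\co{any}$. The facts $\co g(n^0)$ hold by the typing axiom for $\co{any}$, and every other clause of $H(\MM)$ is an instance of a skeleton clause. Thus $m$ is not rigid, and Theorem~\ref{thm:stable} applies.
\end{proof}

A single model of the skeleton can therefore certify a placement.

\begin{cor}
\label{cor:cert}
The following placements are stable:
\begin{enumerate}
\item[(1)] the featherweight placement;
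\item[(2)] the \emph{regular} placement, which guards the variables occurring on exactly one side of some positive equation, puts all positions in $\Prem(f)$, and has no open types;
\item[(3)] any placement, even one without guarded variables, if the positive equations of $\Phi$ all hold as identities in one structure without singleton domains.
\end{enumerate}
The hypothesis of {\rm(3)} is met if the positive equations can be oriented into a confluent rewrite system whose left-hand sides are not variables.
\end{cor}
\begin{proof}
For (1), take $A_\tau=\{0\}$ if $\tau\in I$ and $A_\tau=\{0,1\}$ otherwise. Let all functions return $0$, and let $\co g$ hold only of $0$. Under the guards, both sides of each positive equation evaluate to $0$.

For (2), take $A_\tau=\{0,1\}$ and the same $\co g$. Let each function return the maximum of its arguments, and let constants denote $0$. Under the guards, both sides of a positive equation evaluate to the maximum of their common variables.

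For (3), make $\co g$ true everywhere in the given structure. For the last claim, take the terms over infinitely many variables of each ground type, modulo the equations. Distinct variables are distinct normal forms, so by confluence they are not identified.
\end{proof}

\begin{exa}
The regular placement is computed clause by clause, like the featherweight one. It leaves $X+0\eq X$ and $\co{rev}(\co{rev}(\Xs))\eq\Xs$ unguarded but guards $X\cdot0\eq0$. By (3), a problem whose positive equations are all identities of commutative rings needs no guards at all, whatever type class premises, order axioms, or other passive literals it contains. The two-element field is a certificate.
\end{exa}

\begin{rem}[Predicates as Guards]
The second calculus of Claessen et al.\ \cite{CLS} detects predicates of the problem that already act as guards. Its conclusions need not be stable, since an added clause can assert such a predicate everywhere. Skeletons can nevertheless accommodate it.

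Let the skeleton treat the atoms over some set $Q$ of predicates like equations. If $\NN$ satisfies $\Phi^G$ and $\AAA$ satisfies this skeleton, form $\NN\times\AAA$, where $\co g$ and the members of $Q$ must hold in both factors and the other predicates are read off $\NN$. The product satisfies $\Phi^G$. Indeed, a literal that is true in $\NN$ but false in the product is the conclusion of a skeleton clause and is false in $\AAA$. A premise of that clause then fails in $\AAA$, and the corresponding negative literal holds in the product.

Starting from a model of $\Phi$ with $\co g$ true everywhere, repeated products make any finite set of noncollapsing types as large as desired, with a separate $Q$ for each type. By compactness and Lemma~\ref{lem:erasure}(1), $G$ is sound if each ground type outside $I$ is noncollapsing for some $Q$. The false extensions of \cite{CLS} correspond to certificates with constant functions in which the members of $Q$ hold only of zeros. True extensions are obtained by exchanging a predicate with its negation.
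\end{rem}

\subsection{Optimality and Undecidability}

\begin{thm}[Optimality of the Skeleton Test]
\label{thm:optimal}
Suppose that a type $\tau\notin I$ collapses in $\Sk(\Phi,G)$. Then there is a problem $\Phi'$ with an unsound placement $G'$ such that $I$ is a set of infinite types for $\Phi'$ and $\Sk(\Phi',G')$ equals $\Sk(\Phi,G)$, apart from the typing axiom of one new function symbol.
\end{thm}
\begin{proof}
Take new polymorphic predicates $\co q$, $\prec$, and $\co{same}$, a new function symbol $\co{next}:\forall\alpha.\;\alpha\to\alpha$, and a ground type $\tau'\ne\tau$. Let $\Phi'$ consist of the following clauses:
\begin{itemize}
\item $\lnot\,\co q(X_1)\lor\dots\lor\lnot\,\co q(X_n)\lor D\lor e$ for each $C\in\Phi$ and each positive equation $e$ of $C$, where $\bar X$ are the term variables of $C$ and $D$ consists of its disequations;
\item $\co q\ta{\tau}(X)$, and $\co q(f\ta{\bar\alpha}(\bar X))$ for each function symbol $f$ of $\Sigma$;
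\item irreflexivity and transitivity of $\prec$, and $X\prec\co{next}(X)$, at each generator of $I$;
\item $\co{same}\ta{\alpha,\alpha}$ and $\lnot\,\co{same}\ta{\tau,\tau'}$.
\end{itemize}
The placement $G'$ guards the clauses of the first group as $G$ guards $C$, and guards nothing else. It keeps the typing axioms of $G$ and has $\Prem(\co{next})=\emptyset$. The skeleton is as claimed, and the third group forces the ground types in $I$ to be infinite.

To satisfy $\Phi'$, interpret $\tau$ by $\{0\}$ and every other ground type by $\mathbb N$. Let all functions of $\Sigma$ return $0$, and let $\co q$ hold only of $0$. Interpret $\prec$ and $\co{next}$ on $\mathbb N$ by the order and the successor, and $\co{same}$ by identity of types. The first group holds because $e$ is true when all variables are $0$.

Suppose that $\enc{\Phi'}{G'}$ has a model with universe $U$. The last group gives $|U|\ge2$. By Lemma~\ref{lem:erasure}(2), $\Phi'^{G'}$ has a model whose domains are copies of $U$. By the second group, the elements satisfying $\co q$ form a substructure $\AAA$ for $\Sigma$ and $\co g$ with $|A_\tau|=|U|$. By the first group and the typing axioms, $\AAA$ satisfies $\Sk(\Phi,G)$. This contradicts the collapse of $\tau$.
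\end{proof}

Theorems \ref{thm:test} and~\ref{thm:optimal} describe the best placements that equations can justify, but they do not provide an algorithm to find them. No such algorithm exists, even if mere soundness is required.

\begin{thm}[Inapproximability]
\label{thm:undec}
For every algorithm that assigns sound placements to finite problems and every $n\ge1$, there is a problem in which the algorithm guards at least $n$ variables although a placement without guarded variables is stable.
\end{thm}
\begin{proof}
Fix a finitely presented monoid with an undecidable word problem \cite{Post}. Regard its generators as unary function symbols on a ground type $w$, so that words act on terms. Take two further ground types $b$ and $b'$, constants $\co e:w$, $\co d:b$, and $\co c,\co c':b'$, and function symbols $\co h_1,\dots,\co h_n:w\times b\to b$. For words $u$ and $v$, let $\Phi_{u,v}$ consist of the clauses $l(X)\eq l'(X)$ for the defining relations $l=l'$, the clause $\co c\noteq\co c'$, and
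\[
\co h_i(u(\co e),Y)\eq Y\qquad\qquad\co h_i(v(\co e),Y)\eq\co d\qquad\qquad(1\le i\le n)
\]
This problem has a model in which $w$ and $b$ are singletons.

Suppose $u=v$ in the monoid. Under any placement, the typing axioms imply that all ground terms satisfy $\co g$, so the encoding entails $u(\co e)\eq v(\co e)$. If both $\co h_i$ clauses are unguarded for some $i$, it entails $Y\eq\co d$ for all $Y$, contradicting $\co c\noteq\co c'$. A sound placement therefore guards at least $n$ variables.

Suppose $u\ne v$. Interpret $w$ by the monoid, with generators acting by left multiplication and $\co e$ denoting the unit. Interpret the other types by $\{0,1\}$ and $\co d$ by $0$. Let $\co h_i(x,y)$ be $y$ if $x=u$ and $0$ otherwise. By Corollary~\ref{cor:cert}(3), no variable needs a guard.

If the algorithm guarded fewer than $n$ variables whenever $u\ne v$, counting its guards would decide the word problem.
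\end{proof}

\section{Program-Based Type Encodings}
\label{sec:programs}

The skeleton test does not remove the guard from Example~\ref{ex:lists}. Without guards, the skeleton contains $\Xs\eq\co{nil}$, and with the $\co{hd}$ equation this collapses every type. By Theorem~\ref{thm:optimal}, further progress requires more knowledge about the models of the problem. We use the knowledge that constructors are free, which proof assistants record for their datatypes.

\subsection{Programs}

\begin{defi}[Datatype]
A \emph{datatype} is a type constructor $k$ together with a finite nonempty set of \emph{constructors} $c:\forall\bar\alpha.\;\sigma_1\times\dots\times\sigma_{n_c}\to k(\bar\alpha)$, each with \emph{selectors} $d_{c,j}:\forall\bar\alpha.\;k(\bar\alpha)\to\sigma_j$. Its axioms are
\begin{align*}
&c(\bar X)\noteq c'(\bar Y)\quad\text{for }c\ne c' &&\text{(distinctness)}\\
&c(\bar X)\noteq c(\bar Y)\lor X_j\eq Y_j &&\text{(injectivity)}\\
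&d_{c,j}(c(\bar X))\eq X_j &&\text{(selection)}\\
&\textstyle\bigvee_c X\eq c(d_{c,1}(X),\dots,d_{c,n_c}(X)) &&\text{(exhaustion)}
\end{align*}
It is an \emph{enumeration} if no constructor takes term arguments, and \emph{proper} otherwise. We apply the same terms to the types $k(\bar\sigma)$.
\end{defi}

\begin{defi}[Program]
\label{def:program}
A \emph{rule} is a clause $D\lor f\ta{\bar\sigma}(\bar p)\eq t$ with a designated \emph{defining equation}, written last. Its \emph{head} $f$ is not a constructor, the patterns $\bar p$ are built from constructors and pairwise distinct variables, and every type and term variable of the clause occurs in the left-hand side $f\ta{\bar\sigma}(\bar p)$.

A \emph{program} $P$ consists of the axioms of some datatypes and of some rules, among which we count the selection axioms. It must meet two conditions:
\begin{enumerate}
\item[(i)] any two distinct rules either have left-hand sides without a common instance, or have the same left-hand side and complementary literals in their parts $D$;
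\item[(ii)] there is no nonempty set $W$ of ground proper datatypes each of which has a single constructor, with all argument types in $W$.
\end{enumerate}
Constructors and heads of rules are \emph{transparent}. The other function symbols are \emph{opaque}.
\end{defi}

Condition (ii) excludes only degenerate declarations such as $t=\co C(t)$, whose inductive reading is empty. Rules may be partial, mutually recursive, and nonterminating, and they may call opaque symbols. Models may contain cyclic or infinite data.

\begin{conv}
\label{con:PI}
For the rest of this section, $P$ is a program entailed by $\Phi$, and $I$ is a set of infinite types for $\Phi$. We require that if a ground datatype of $P$ belongs to $I$, so do the argument types of its constructors. Both $P$ and $I$ may be empty.
\end{conv}

\subsection{Flyweight Guards and Tags}
\label{ssec:fly}

\begin{defi}[Exempt Equation, Exposed Occurrence]
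The \emph{exempt} equations are the defining equations in the rules of $P$ and the positive equations in the injectivity and exhaustion axioms of its proper datatypes. An occurrence of a variable in a term $t$ is \emph{exposed} if all function symbols above it are transparent and no subterm containing it, including the variable itself and $t$, has a type in $I$. An occurrence is exposed in an equation if it is exposed in one of its sides.
\end{defi}

\begin{defi}[Flyweight Encodings]
The \emph{flyweight placement} guards the variables that have an exposed occurrence in a nonexempt positive equation. For transparent $f$, the set $\Prem(f)$ contains the argument positions whose type is not in $I$. For opaque $f$, it is empty. The open types are the generators of $I$. The resulting encoding is called \emph{flyweight guards}.

The \emph{flyweight tags} encoding instead uses a fresh symbol $\co t:\forall\alpha.\;\alpha\to\alpha$. It replaces each exposed occurrence of a variable $X$ in a nonexempt positive equation by $\co t(X)$. It adds the axiom $\co t\ta{\sigma}(X)\eq X$ for each generator $\sigma$ of $I$ and the axiom $\co t(f(\bar u))\eq f(\bar u)$ for each function symbol $f$ of $\Sigma$, where $u_j$ is $\co t(X_j)$ if $j\in\Prem(f)$ and $X_j$ otherwise. It then applies $\enc{\cdot}{\co a}$.
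\end{defi}

Given $P$ and $I$, both encodings are computable in polynomial time. Their size is linear in that of the explicitly typed problem, the signature, and the generators of $I$. If $P$ is empty, the flyweight placement is the featherweight one.

\begin{exa}
Extend the four list axioms of Example~\ref{ex:lists} with pairs and Booleans:
\begin{align*}
&\co{fst}(\co{pair}(X,Y))\eq X && \co{if}(\co{true},X,Y)\eq X && \co{true}\noteq\co{false}\\
&\co{snd}(\co{pair}(X,Y))\eq Y && \co{if}(\co{false},X,Y)\eq Y && B\eq\co{true}\lor B\eq\co{false}\\
&Z\eq\co{pair}(\co{fst}(Z),\co{snd}(Z))
\end{align*}
The featherweight placement guards seven variables, even when lists are known to be infinite. Taking all clauses as part of the program and $I=\emptyset$, the flyweight placement guards only $B$.

In exchange, variables below transparent symbols can need guards outside the program, as $Y$ does in $\co{cons}(Y,\co{nil})\eq\co c$. Example~\ref{ex:lists} shows that this cannot be avoided once the $\co{hd}$ equation is unguarded.
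\end{exa}

To prove soundness, we decorate the leaves of each data value with marks. Constructors and selectors carry the marks along, the rules determine how defined functions move them, and opaque symbols erase them.

\begin{lem}[Marked Model]
\label{lem:marked}
Let $\MM$ be a model of $\Phi\cup P$ in which the ground types in $I$ are infinite, and let $G$ be the flyweight placement for $\Phi\cup P$. Then $\MM$ has an inflation that satisfies $(\Phi\cup P)^G$.
\end{lem}

\begin{proof}
\step{Domains}
By the datatype axioms, each element $m$ of a ground proper datatype equals $c^\MM(m_1,\dots,m_n)$ for a unique constructor $c$ and unique arguments. The \emph{tree} of $m$ has a root labelled $m$, whose subtrees are the trees of $m_1,\dots,m_n$. For an element of any other type, the tree is a single node. Trees may be infinite, and their nodes are addressed by finite sequences of argument positions.

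A \emph{site} is a node whose label has a type that is neither a proper datatype nor a member of $I$. Let $S(m)$ be the set of sites of $m$'s tree, and let $F(m)$ be the set of all subsets of $S(m)\times\mathbb N$, called \emph{markings}. By Convention~\ref{con:PI}, $F(m)=\{\emptyset\}$ if the type of $m$ is in $I$. Put
\[
N_\tau=\{(m,u)\mid m\in M_\tau,\ u\in F(m)\}\qquad\qquad r(m,u)=m
\]
Let $\co g$ hold of $(m,u)$ iff $u=\emptyset$, and define the other predicates by (b). Condition (c) holds.

\step{Symbols}
To interpret a ground instance $f$ of a function symbol in accordance with (a), we must give for each argument tuple $\bar m$ a map
\[
f_{\bar m}:F(m_1)\times\dots\times F(m_n)\to F(f^\MM(\bar m))
\]
Call such a map \emph{admissible} if it is monotone for inclusion and sends $(\emptyset,\dots,\emptyset)$ to $\emptyset$. For opaque $f$, take the constant map $\emptyset$. For a constructor $c$, take
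\[
c_{\bar m}(u_1,\dots,u_n)=\{(jv,k)\mid 1\le j\le n,\ (v,k)\in u_j\}
\]
These maps are admissible. If $c$ belongs to a proper datatype, $c_{\bar m}$ is a bijection, because the root is not a site.

Let $L$ be the set of all families $h$ that provide an admissible map $f_{\bar m}$ for each ground instance $f$ of a head and each $\bar m$. Admissibility is preserved by arbitrary pointwise unions, so $L$ is a complete lattice. Each $h\in L$ completes the definition of a structure $\NN^h$. Fix a term and a valuation in $\MM$, and let the markings of the variables vary. By induction on the term, the marking of its value in $\NN^h$ is an admissible function of these markings and is monotone in $h$.

\step{Fixpoint}
Fix a head $f\ta{\bar\tau}$, with $\bar\tau$ ground, and arguments $\bar m$. A rule $D\lor f\ta{\bar\sigma}(\bar p)\eq t$ \emph{fires} with a valuation $\xi$ of its variables in $\MM$ if $\xi$ sends $\bar\sigma$ to $\bar\tau$ and $\bar p$ to $\bar m$ and falsifies $D$.

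At most one rule fires, with at most one valuation. Indeed, the patterns of a firing rule form initial parts of the trees of $\bar m$, and the value of each variable is the label of the node at its position. The types are determined by $\bar\tau$. Thus the left-hand side determines $\xi$. If two rules fire, their patterns have the same constructor wherever both have one. Since no variable is repeated, their left-hand sides have a common instance. If the rules were distinct, then by (i) they would have the same left-hand side, hence the same $\xi$, and $\xi$ would falsify two complementary literals.

Define $T:L\to L$ as follows. If no rule fires, the component of $T(h)$ at $f\ta{\bar\tau}$ and $\bar m$ is the constant map $\emptyset$. Otherwise, let the above rule fire with $\xi$, and let $\bar u$ be markings of $\bar m$. If the variable $X$ stands at position $w$ of $p_j$, put
\[
u_X=\{(v,k)\mid(wv,k)\in u_j\}\in F(\xi(X))
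\]
The component of $T(h)$ sends $\bar u$ to the marking of the value of $t$ in $\NN^h$ under $X\mapsto(\xi(X),u_X)$. This marking lies in $F(f^\MM(\bar m))$, because $\MM$ satisfies the rule and $\xi$ falsifies $D$. By the previous step, the component is admissible and $T$ is monotone. A monotone map on a complete lattice has a fixpoint \cite{Tarski}. Choose one, $h$, and let $\NN=\NN^h$.

\step{Clauses}
The typing axioms hold by admissibility, by the choice made for opaque symbols, and because the types in $I$ have only empty markings. The same three facts give, by induction on terms:
\begin{quote}
$(*)$\enskip If all exposed variable occurrences of a term have values with empty marking, the value of the term has empty marking.
\end{quote}
Consider a clause of $\Phi\cup P$ and a valuation $\nu$ in $\NN$ that satisfies its guards, and let $\xi=r\circ\nu$. Any literal other than an exempt equation that holds in $\MM$ under $\xi$ holds in $\NN$ under $\nu$. For passive literals this is Lemma~\ref{lem:transfer}, and for positive equations it follows from $(*)$. This settles the clauses without exempt equations.

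For a rule, it settles the case where $\xi$ satisfies $D$. In the other case, let $(m_j,u_j)$ be the value of $p_j$ under $\nu$. The rule fires at $\bar m$ with $\xi$, and by the definition of the constructors, $u_X$ is the marking of $\nu(X)$. Since $h=T(h)$, the defining equation holds under $\nu$.

Finally, consider a proper datatype. Because the maps $c_{\bar m}$ are bijections, its constructors are injective in $\NN$ and their images partition the domain. This gives injectivity. Together with the selection axioms, which are rules without guarded variables, it also gives exhaustion.

\step{Infinity}
Suppose that some domain of $\NN$ is finite, and let $W$ be the set of ground types $\tau$ for which $|N_\tau|$ is least. Let $\tau\in W$. Then $\tau\notin I$, since $M_\tau$ is finite. Moreover, $\tau$ is a proper datatype, since otherwise each element of $M_\tau$ would have a site and thus infinitely many markings. Choose a constructor $c$ of $\tau$ that takes arguments. By injectivity and minimality, each of its argument types $\sigma$ satisfies $|N_\sigma|=|N_\tau|$, so it belongs to $W$. The image of $c$ is then all of $N_\tau$, so $c$ is the only constructor. This contradicts condition (ii) of Definition~\ref{def:program}.
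\end{proof}

\begin{thm}[Correctness of the Flyweight Encodings]
\label{thm:fly}
The flyweight placement is stable. The flyweight guards and flyweight tags encodings of $\Phi$ are both equisatisfiable with $\Phi$.
\end{thm}
\begin{proof}
For guards, combine Lemma~\ref{lem:marked}, Theorem~\ref{thm:stable}, and Lemma~\ref{lem:complete}. It remains to treat tags.

\step{Sound}
In the marked model, interpret $\co t$ by $(m,u)\mapsto(m,\emptyset)$. The added axioms hold for the same reasons as the typing axioms. Tags do not change the image of a value under $r$, and they give each exposed occurrence in a nonexempt equation the empty marking. Since $(*)$ treats occurrences separately, the verification of the clauses goes through for all valuations. Lemma~\ref{lem:erasure}(1) applies.

\step{Complete}
Lemma~\ref{lem:erasure}(2) provides a typed model of the tagged problem. By the added axioms, the elements fixed by $\co t$ are closed under all functions, including $\co{any}$. They form a substructure on which $\co t$ is the identity, and hence a model of $\Phi$.
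\end{proof}

\begin{cor}[Least Set of Guarded Variables]
\label{cor:least}
Suppose that $\Phi$ is satisfiable and that each of its clauses is a datatype axiom of $P$, a rule of $P$ whose part $D$ is passive, a clause without term variables, or a clause without positive equations. Then the flyweight placement guards only the variables of the exhaustion axioms of enumerations, and every stable placement guards these variables.
\end{cor}
\begin{proof}
The only nonexempt positive equations that contain term variables lie in those axioms. If one of the axioms is left unguarded by $G$, the enumeration is finite in every model of $\Phi^G$. Then no inflation satisfies $\Phi^G$, and $G$ is not stable by Theorem~\ref{thm:stable}.
\end{proof}

If a problem of this form contains no exhaustion axiom for an enumeration, then $\enc{\Phi}{\co a}$ is equisatisfiable with it, with neither protectors nor typing axioms. This covers the running example of \cite{BBPS}, where the Skolem functions of the exhaustion axiom serve as selectors and $\co{hd}$ and $\co{tl}$ are defined by rules.

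\subsection{Inductive Lemmas}

Problems from proof assistants also contain lemmas proved by induction, such as the associativity of list concatenation. These can be left unguarded too, if one is interested only in models whose data values are finite. Let $P_0$ consist of the clauses of $P$ in which the flyweight placement $G$ guards no variable. Trees are defined in any model of $P_0$ as in Lemma~\ref{lem:marked}, and we call the model \emph{inductive} if all its trees are finite.

\begin{cor}[Unguarded Lemmas]
Let $\Lambda$ be a set of clauses that hold in all inductive models of $P_0$. If $\Phi$ has an inductive model, then $\enc{\Phi^G\cup\Lambda}{\co a}$ is satisfiable. If this encoding is satisfiable, so is $\Phi\cup\Lambda$.
\end{cor}
\begin{proof}
The marked model $\NN$ satisfies $P_0$, and the tree of $(m,u)$ has the same nodes as that of $m$. If $\MM$ is inductive, then so is $\NN$, which therefore satisfies $\Lambda$. Lemma~\ref{lem:erasure}(1) gives the first claim, and Lemma~\ref{lem:complete} gives the second.
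\end{proof}

The restriction to inductive models is essential, even for unit equations. Over the natural numbers $\co 0,\co s$, with $X$ and $Y$ of a ground type $b$, consider the rules
\[
\co f(\co 0,\co 0,X,Y)\eq X\qquad\co f(\co 0,\co s(N),X,Y)\eq Y\qquad\co f(\co s(N),\co s(N'),X,Y)\eq\co f(N,N',X,Y)
\]
Induction gives $\co f(N,N,X,Y)\eq X$ and $\co f(N,\co s(N),X,Y)\eq Y$. Together with $\co c\eq\co s(\co c)$, all these clauses have a model in which $b$ is a singleton, but their unguarded encoding entails $X\eq Y$ and contradicts distinctness.

\subsection{Integer Arithmetic}

Suppose that $\Sigma$ contains a nullary type constructor $\mathit{int}$ and monomorphic symbols over $\mathit{int}$ with a fixed meaning on $\mathbb Z$, such as numerals, $+$, $\times$, and $<$. A typed structure is \emph{arithmetical} if it interprets $\mathit{int}$ by $\mathbb Z$ and gives these symbols their meaning. An untyped structure is arithmetical if its universe is $\mathbb Z$ and it does the same. Type variables range over $\mathit{int}$ as well. No conversion functions between $\mathit{int}$ and the other types are needed.

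\begin{thm}[Correctness with Integers]
Assume $\mathit{int}\in I$. Then $\Phi$ has an arithmetical model iff its flyweight guards encoding has one, and likewise for flyweight tags. It suffices that $P$ hold, and that the ground types in $I$ be infinite, in the arithmetical models of $\Phi$.
\end{thm}
\begin{proof}
\step{Sound}
Apply Lemma~\ref{lem:marked} to an arithmetical model, interpreting $\co t$ as in Theorem~\ref{thm:fly}. Since $\mathit{int}\in I$, the map $r$ is an isomorphism from $N_{\mathit{int}}$ to $\mathbb Z$ for the arithmetic symbols. In the proof of Lemma~\ref{lem:erasure}(1), choose the countable substructure so that it contains $N_{\mathit{int}}$. Identify the set of ground types and every domain with $\mathbb Z$, using $r$ for $\mathit{int}$. The resulting untyped model is arithmetical.

\step{Complete}
The typed model of Lemma~\ref{lem:erasure}(2) is arithmetical. Since $\mathit{int}\in I$, all integers satisfy $\co g$, or are fixed by $\co t$. The substructure used in Lemma~\ref{lem:complete}, or in Theorem~\ref{thm:fly}, is therefore arithmetical too.
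\end{proof}

\section{Related Work}
\label{sec:related}

The closest work is that of Claessen et al.\ \cite{CLS} and Blanchette et al.\ \cite{BBPS}, whose monomorphic part was formalised by Blanchette and Popescu \cite{BP}. From them we take naked variables, typing axioms, the set of infinite types, and the strategy of making all domains infinite before erasing the types. In their constructions, functions do not distinguish a clone from its original. The gains in this article come from letting functions carry clones along. Meng and Paulson \cite{MP} discarded the exhaustion axioms of enumerations as a heuristic against unsound proofs. This is insufficient in general \cite[\S3.1]{BBPS}, but Corollary~\ref{cor:least} shows that for programs they had singled out the right axioms. Oddsson \cite{Oddsson} recently gave constructive correctness proofs for the fully guarded translation of many-sorted logic.

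Stability is a relative of the stable infiniteness used in theory combination, with universally quantified clauses lacking positive equations in place of ground formulae. Barrett, Dill, and Stump \cite{BDS} showed that convex theories without trivial models are stably infinite, and Bonacina et al.\ \cite{BGNRZ} related failures of stable infiniteness to cardinality constraints derived by superposition. Claessen and Smallbone \cite{CS} considered the erasure of sorts for Horn problems. The skeleton test applies to arbitrary clauses with guards.

Several of our tools are classical. These include the closure of Horn theories under products \cite{Horn}, the preservation of equality-free formulae by maps with properties (a) and (b) \cite{CDJ}, and the connection between semilattices and identities with the same variables on both sides \cite{Plonka}.

Sheng et al.\ \cite{Sheng} proved that the SMT-LIB theory of datatypes is strongly polite. In particular, its element sorts can be enlarged while preserving quantifier-free formulae. Lemma~\ref{lem:marked} additionally handles quantified clauses, recursive definitions, and nonstandard models. Blanchette and Krauss \cite{BK} infer monotonicity in higher-order logic under its standard semantics. Interpreting recursive equations by a fixpoint is the method of denotational semantics, which Vytiniotis et al.\ \cite{HALO} used to justify an untyped first-order axiomatisation of Haskell programs. Here the fixpoint is taken over an arbitrary given model.

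Bouillaguet et al.\ \cite{Jahob} erased sorts under the assumption that they all have the same cardinality. Leino and R\"ummer \cite{LR} and Bobot and Paskevich \cite{BoPa} combine polymorphism with interpreted types by means of conversion functions. Their approach supports several interpreted types, whereas ours treats only the integers.

\section{Conclusion}

We characterised the stable placements of type guards, identified the strongest test based on equations and infinite types, and showed that the fewest guards can be neither computed nor approximated. The flyweight encodings generalise the featherweight ones and guard the least possible set of variables in functional programs.

Our optimality results concern guarded variables in the clauses of the problem. They do not count the premises of typing axioms, and like the featherweight encodings, ours retain all type arguments. A joint criterion for guards and type arguments, encompassing the cover-based encodings of \cite{BBPS}, remains to be found. We have not implemented the new encodings, so their effect on prover performance is still to be measured.

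\begin{thebibliography}{99}\small

\bibitem{BDS} C.~W. Barrett, D.~L. Dill, and A.~Stump. A generalization of Shostak's method for combining decision procedures. In \emph{FroCoS 2002}, LNCS 2309. Springer, 2002.

\bibitem{BBPS} J.~C. Blanchette, S.~B\"ohme, A.~Popescu, and N.~Smallbone. Encoding monomorphic and polymorphic types. \emph{Logical Methods in Computer Science} 12(4:13):1--52, 2016.

\bibitem{BK} J.~C. Blanchette and A.~Krauss. Monotonicity inference for higher-order formulas. \emph{Journal of Automated Reasoning} 47(4):369--398, 2011.

\bibitem{BP} J.~C. Blanchette and A.~Popescu. Mechanizing the metatheory of Sledgehammer. In \emph{FroCoS 2013}, LNCS 8152. Springer, 2013.

\bibitem{BoPa} F.~Bobot and A.~Paskevich. Expressing polymorphic types in a many-sorted language. In \emph{FroCoS 2011}, LNCS 6989. Springer, 2011.

\bibitem{BGNRZ} M.~P. Bonacina, S.~Ghilardi, E.~Nicolini, S.~Ranise, and D.~Zucchelli. Decidability and undecidability results for Nelson--Oppen and rewrite-based decision procedures. In \emph{IJCAR 2006}, LNCS 4130. Springer, 2006.

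\bibitem{Jahob} C.~Bouillaguet, V.~Kuncak, T.~Wies, K.~Zee, and M.~Rinard. Using first-order theorem provers in the Jahob data structure verification system. In \emph{VMCAI 2007}, LNCS 4349. Springer, 2007.

\bibitem{CDJ} E.~Casanovas, P.~Dellunde, and R.~Jansana. On elementary equivalence for equality-free logic. \emph{Notre Dame Journal of Formal Logic} 37(3):506--522, 1996.

\bibitem{CLS} K.~Claessen, A.~Lilliestr\"om, and N.~Smallbone. Sort it out with monotonicity: Translating between many-sorted and unsorted first-order logic. In \emph{CADE-23}, LNCS 6803. Springer, 2011.

\bibitem{CS} K.~Claessen and N.~Smallbone. Efficient encodings of first-order Horn formulas in equational logic. In \emph{IJCAR 2018}, LNCS 10900, pp.~388--404. Springer, 2018.

\bibitem{Horn} A.~Horn. On sentences which are true of direct unions of algebras. \emph{Journal of Symbolic Logic} 16(1):14--21, 1951.

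\bibitem{LR} K.~R.~M. Leino and P.~R\"ummer. A polymorphic intermediate verification language: Design and logical encoding. In \emph{TACAS 2010}, LNCS 6015. Springer, 2010.

\bibitem{MP} J.~Meng and L.~C. Paulson. Translating higher-order clauses to first-order clauses. \emph{Journal of Automated Reasoning} 40(1):35--60, 2008.

\bibitem{Oddsson} H.~V. Oddsson. Constructive proofs for the standard translation of many-sorted to unsorted predicate logic. arXiv:2603.18216, 2026.

\bibitem{Plonka} J.~P\l{}onka. On a method of construction of abstract algebras. \emph{Fundamenta Mathematicae} 61:183--189, 1967.

\bibitem{Post} E.~L. Post. Recursive unsolvability of a problem of Thue. \emph{Journal of Symbolic Logic} 12(1):1--11, 1947.

\bibitem{Sheng} Y.~Sheng, Y.~Zohar, C.~Ringeissen, J.~Lange, P.~Fontaine, and C.~Barrett. Politeness for the theory of algebraic datatypes. In \emph{IJCAR 2020}. Springer, 2020. arXiv:2004.04854.

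\bibitem{Tarski} A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5(2):285--309, 1955.

\bibitem{HALO} D.~Vytiniotis, S.~Peyton Jones, K.~Claessen, and D.~Ros\'en. HALO: Haskell to logic through denotational semantics. In \emph{POPL 2013}. ACM, 2013.

\end{thebibliography}

\end{document}
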